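\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\Cc}{\overline{\mathcal C}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Well-posedness of Bessel-Dunkl diffusions in convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study diffusions in a convex polyhedron that are repelled from each wall by a drift of size $k_i(t,x)/\text{distance}$. Ma\l ecki constructed such processes in classical Weyl chambers, for diagonal diffusion matrices satisfying a compatibility condition on the walls. We prove weak existence in every convex polyhedron and for every continuous diffusion matrix, with no compatibility condition and under weaker boundary assumptions. For elliptic H\"older coefficients we find the exact criterion: a solution exists from every starting point if and only if the repulsion is positive almost everywhere on each facet. We also prove uniqueness in law assuming only continuity and ellipticity, although the process may hit the edges. For positive Lipschitz repulsion we obtain pathwise uniqueness without any monotonicity of the singular force.
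\end{abstract}

\maketitle

\section{Introduction}

Let $\ell_i(x)=\ip{n_i}{x}+c_i$, $i\in I$, be finitely many affine functions on $\R^N$, with $|n_i|=1$ and pairwise distinct zero sets. Suppose that the polyhedron
\[
\C=\{x\in\R^N:\ \ell_i(x)>0\text{ for all }i\in I\}
\]
is non-empty. We are interested in $\Cc$-valued solutions of
\begin{equation}\label{eq:main}
dX_t=\sigma(t,X_t)\,dB_t+b(t,X_t)\,dt+\sum_{i\in I}\frac{k_i(t,X_t)}{\ell_i(X_t)}\,n_i\,dt ,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion, $\sigma$ is an $N\times d$ matrix and $k_i\ge0$. We put $a=\sigma\sigma^{\top}$. On the half-line, constant coefficients with $b=0$ give a Bessel process. If $I$ is the set of positive roots of a finite root system and $\ell_\alpha(x)=\ip{x}{\alpha}/|\alpha|$, then $\C$ is a Weyl chamber and \eqref{eq:main} is the generalized Bessel-Dunkl equation of Ma\l ecki \cite{M}. Exceptional and non-crystallographic chambers and affine alcoves are included as well.

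The main existence theorem of \cite{M}, Theorem~1 there, gives a weak solution for continuous coefficients under four restrictions. The root system is of type $A$, $B$ or $D$. The matrix $\sigma$ is diagonal. Colliding coordinates have equal variances, which is condition (C2) of \cite{M}. Finally, each $k_\alpha$ is positive on the whole of its wall, which is condition (A1). Theorems~3 and~4 of \cite{M} replace the last restriction by three boundary conditions (D1)--(D3). Uniqueness is obtained there when the singular force is dissipative.

Our results are as follows. Theorem~\ref{thm:ex} removes the first three restrictions, weakens the fourth, and contains all three existence theorems of \cite{M}. Theorem~\ref{thm:iff} shows, for elliptic H\"older coefficients, that positivity of the repulsion almost everywhere on the facets is necessary and sufficient for existence. Theorem~\ref{thm:law} extends the Stroock-Varadhan uniqueness theorem to \eqref{eq:main}: continuity and ellipticity imply uniqueness in law, with no further condition on $k$ or $\C$. Theorem~\ref{thm:path} gives pathwise uniqueness without dissipativity.

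The construction in \cite{M} uses invariant polynomials and the absence of multiple collisions. Under variance compatibility and positivity assumptions, all simultaneous collisions were excluded by Andraus, Hufnagel and Ma\l ecki \cite{AHM}. Without (C2), triple collisions do occur (Section~\ref{sec:triple}), so our arguments must work at the edges of $\C$.

We now describe the other related work and the ideas that we borrow. C\'epa and L\'epingle \cite{CL} constructed singular particle systems by allowing a reflection term and then proving that it vanishes. This was carried out for radial Dunkl processes by Demni \cite{D}, and for Brownian motion in polyhedra by L\'epingle \cite{L}. In those papers the singular drift is the gradient of a concave function. We follow the same scheme. The use of weak limits and of Tanaka's formula on each face comes from the degenerate construction in \cite{M}. The fact that reflection does not act on edges goes back to Reiman and Williams \cite{RW}. Time-dependent multiplicities with multiplicative noise were considered in \cite{DNT}, and degenerate signed squared Bessel systems in \cite{LMS}.

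Uniqueness in law for continuous elliptic coefficients is classical in $\R^N$ \cite{SV} and for reflected diffusions in smooth domains \cite{SV71}. For the orthant with diagonal noise and positive repulsion, it is contained, after squaring the coordinates, in the work of Athreya, Barlow, Bass and Perkins \cite{ABBP}. Our proof uses the coupling by reflection of Lindvall and Rogers \cite{LR}, as applied to regularity estimates in \cite{PW}. The additional ingredients are the inequality \eqref{eq:key}, in which $\sqrt{k_i}$ behaves like a diffusion coefficient, and a count of boundary excursions. Together they make second-derivative estimates at the edges unnecessary. The proof of Theorem~\ref{thm:iff} uses a single-layer potential with frozen coefficients, as in Levi's parametrix method.

Section~\ref{sec:results} contains the assumptions and results, and Section~\ref{sec:prelim} the basic estimates. Solutions are constructed in Section~\ref{sec:construction}. The exact criterion is proved in Section~\ref{sec:iff} and the uniqueness theorems in Section~\ref{sec:uniq}. Section~\ref{sec:examples} gives examples.

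\section{Assumptions and Results}\label{sec:results}

Throughout the paper, $\sigma$, $b$ and $k_i\ge0$ are continuous on $[0,\infty)\times\Cc$. Processes start from a point $(s,x)\in[0,\infty)\times\Cc$. They are considered up to their lifetime $\zeta$, the limit of the exit times from large balls.

A \emph{relaxed solution} consists of a Brownian motion $B$, a continuous adapted $\Cc$-valued process $X$, and continuous adapted non-decreasing processes $A_i$ starting from zero, such that
\begin{equation}\label{eq:relaxed}
dX=\sigma(t,X)\,dB+b(t,X)\,dt+\sum_i n_i\,dA_i,\qquad \ell_i(X)\,dA_i=k_i(t,X)\,dt .
\end{equation}
The second identity implies that $k_i(t,X_t)=0$ for almost every $t$ with $\ell_i(X_t)=0$, and that
\[
dA_i=\one_{\{\ell_i(X)>0\}}\frac{k_i(t,X)}{\ell_i(X)}\,dt+d\Lambda_i ,
\]
where the \emph{reflection term} $d\Lambda_i$ is carried by $\{\ell_i(X)=0\}$. A \emph{solution} is a relaxed solution with all $\Lambda_i=0$. Equivalently, it satisfies \eqref{eq:main} with locally finite singular integrals, under the conventions $0/0=0$ and $c/0=\infty$ for $c>0$. In particular it satisfies the equation with indicators used in \cite{M}. It is \emph{non-sticky} if it spends zero Lebesgue time on $\partial\C$, and then the conventions are irrelevant. This is automatic when $a$ is positive definite.

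\subsection{Existence}
For $x\in\Cc$ let $S(x)=\{i:\ell_i(x)=0\}$. The non-empty sets $F_S=\{x\in\Cc:S(x)=S\}$ with $S\ne\emptyset$ are the \emph{faces}, and those of the form $F_{\{i\}}$ are the \emph{facets}. Let $P_S$ be the orthogonal projection onto $\operatorname{span}\{n_i:i\in S\}$. Its rank is one for facets and at least two for all other faces. For a face $F_S$ and any $x_0\in F_S$ put
\[
\rho_S(x)=|P_S(x-x_0)|,\qquad
\beta_S=b+\sum_{j\notin S}\frac{k_j}{\ell_j}\,n_j,\qquad
\mathcal N_S=\Big\{\sum_{i\in S}\nu_in_i:\ \nu_i\ge0\Big\},
\]
and let $\lambda_S(t,x)$ be the largest eigenvalue of $P_Sa(t,x)P_S$. We call a point $(t,x)$ with $x\in F_S$ \emph{totally degenerate} if $P_S\sigma(t,x)=0$ and $k_i(t,x)=0$ for all $i\in S$.

\begin{itemize}
\item[(H1)] For every face $F_S$ and every point of $[0,\infty)\times F_S$ there is a Borel function $\kappa\ge0$, with $\int_0^\delta\kappa(r)\,dr/r=\infty$ for all $\delta>0$, such that near this point
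\begin{equation}\label{eq:H1}
\kappa(\rho_S)\,\lambda_S\le\big(\tr(P_Sa)-\lambda_S\big)+\sum_{i\in S}k_i+\rho_S\qquad\text{wherever }\rho_S>0 .
\end{equation}
\item[(H2)] At every totally degenerate point, $-P_S\beta_S\notin\mathcal N_S\setminus\{0\}$.
\item[(H3)] At every totally degenerate point, $-P_S\beta_S\notin\mathcal N_S$.
\end{itemize}

\begin{theorem}[Existence]\label{thm:ex}
\textup{(i)} A relaxed solution exists from every starting point.

\textup{(ii)} Under \textup{(H1)} and \textup{(H2)}, every relaxed solution is a solution of \eqref{eq:main}. Under \textup{(H1)} and \textup{(H3)} it is also non-sticky.
\end{theorem}

At a point where $\sum_{i\in S}k_i>0$ or $\tr(P_Sa)>\lambda_S$, inequality \eqref{eq:H1} holds locally with a small constant $\kappa$. Such a point is not totally degenerate. This gives the following improvement of \cite[Theorem~1]{M}.

\begin{corollary}\label{cor:pos}
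Equation \eqref{eq:main} has a non-sticky weak solution from every starting point in each of the following cases:
\begin{itemize}
\item[(a)] $\sum_{i\in S(x)}k_i(t,x)>0$ for all $t\ge0$ and $x\in\partial\C$;
\item[(b)] $a$ is positive definite and $k_i>0$ on $[0,\infty)\times F_{\{i\}}$ for every facet $F_{\{i\}}$.
\end{itemize}
\end{corollary}

Theorem~\ref{thm:ex} also contains \cite[Theorems~3 and~4]{M}. Condition (D1) there says that $\ip{an_i}{n_i}\le Ck_i$ locally near the $i$th wall. It implies (H1), because $\lambda_S\le C\sum_{i\in S}\ip{an_i}{n_i}$. Condition (D2) gives $\ip{u}{\beta_S}\ge0$ on $F_S$ for a vector $u=P_Su$ with $\ip{u}{n_i}>0$ for all $i\in S$, and this implies (H2). Condition (D3) gives in addition $P_S\beta_S\neq0$ at totally degenerate points, hence (H3). The integral condition in (H1) is sharp in dimension one; see Section~\ref{sec:oned}.

\subsection{The exact criterion in the elliptic case}
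Put
\[
Z_i=\{(t,x)\in[0,\infty)\times F_{\{i\}}:\ k_i(t,x)=0\}.
\]
We measure subsets of $[0,\infty)\times F_{\{i\}}$ by the product of Lebesgue measure and surface measure.

\begin{theorem}[Necessary and sufficient condition]\label{thm:iff}
Let $a$ be positive definite and locally H\"older continuous in $(t,x)$.

\textup{(i)} If every $Z_i$ has measure zero, then every relaxed solution is a solution of \eqref{eq:main}.

\textup{(ii)} If $k_i$ is locally H\"older continuous in $(t,x)$, then for almost every $(s,x)\in Z_i$ no solution of \eqref{eq:main} starts from $(s,x)$.

Thus, when all $k_i$ are locally H\"older continuous, \eqref{eq:main} has a solution from every starting point if and only if, for every facet, $k_i>0$ almost everywhere on $[0,\infty)\times F_{\{i\}}$.
\end{theorem}

The H\"older assumption in (ii) cannot be replaced by continuity (Section~\ref{sec:oned}). We do not obtain an exact criterion for general continuous coefficients or for degenerate $a$.

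\subsection{Uniqueness}
\begin{theorem}[Uniqueness in law]\label{thm:law}
If $a$ is positive definite, then the relaxed solution from each starting point is unique in law. In particular, uniqueness in law holds for \eqref{eq:main}.
\end{theorem}

So in the elliptic case the assumptions of Corollary~\ref{cor:pos}, or of Theorem~\ref{thm:iff}(i), already make \eqref{eq:main} well posed. The case $k\equiv0$ gives uniqueness in law for normally reflected diffusions with continuous elliptic coefficients in any convex polyhedron.

In the next theorem, local conditions refer to the variable $x$ and are locally uniform in $t$.

\begin{theorem}[Pathwise uniqueness]\label{thm:path}
Assume one of the following.
\begin{itemize}
\item[(i)] The matrix $\sigma$ is locally Lipschitz, and locally $\ip{x-y}{b(t,x)-b(t,y)}\le C|x-y|^2$. For each $i$, either $\sqrt{k_i}$ is locally Lipschitz, or $k_i$ is locally Lipschitz and positive on $\{\ell_i=0\}$.
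\item[(ii)] Each $n_i$ is proportional to some $e_j$ or $e_j\pm e_l$, and each $k_i$ is locally Lipschitz and positive on $\{\ell_i=0\}$. The matrix $\sigma$ is diagonal, and locally
\[
|\sigma_j(t,x)-\sigma_j(t,y)|^2\le\varrho(|x_j-y_j|),\qquad
\sum_j\operatorname{sgn}(x_j-y_j)\big(b_j(t,x)-b_j(t,y)\big)\le C|x-y|,
\]
where $\varrho$ is increasing, $\varrho(0)=0$, $\varrho>0$ on $(0,\infty)$ and $\int_{0+}du/\varrho(u)=\infty$.
\end{itemize}
Then $X$ is pathwise unique among relaxed solutions. Consequently, under \textup{(H1)} and \textup{(H2)}, equation \eqref{eq:main} has a unique strong solution.
\end{theorem}

These are the two regimes of \cite[Theorems~6 and~7]{M}, with regularity of $k$ in place of the dissipativity assumptions (U3$'$) and (U3). Those assumptions allow some non-Lipschitz $k$, which we do not cover. On the other hand, they already fail in the half-plane $\{x_1>0\}$ for every non-constant $k=k(x_2)>0$.

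\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Local times}
For a continuous semimartingale $W$, let $L^r(W)$ be the version of its local time that is right-continuous in $r$. We use the occupation formula $\int f(W)\,d\langle W\rangle=\int f(r)L^r(W)\,dr$ and the following consequence of Tanaka's formula \cite[Chapter~VI]{RY}:
\begin{equation}\label{eq:tanaka}
W\ge0\quad\Longrightarrow\quad \one_{\{W=0\}}\,dW=\tfrac12\,dL^0(W).
\end{equation}

\subsection{Two inequalities}
Suppose that $(X,A)$ satisfies the first equation in \eqref{eq:relaxed} and that $\ell_i(X)\,dA_i\le k_i\,dt$. Since $\ip{X-y}{n_i}=\ell_i(X)-\ell_i(y)$, It\^o's formula gives, for $y\in\Cc$,
\begin{equation}\label{eq:radial}
d|X-y|^2+2\sum_i\ell_i(y)\,dA_i\le2\ip{X-y}{\sigma\,dB+b\,dt}+\Big(\tr a+2\sum_ik_i\Big)dt .
\end{equation}
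By Gronwall's lemma, $\zeta=\infty$ whenever $\ip{x-y}{b}+\frac12\tr a+\sum_ik_i\le C(1+|x|^2)$ on bounded time intervals.

Let the coefficients be bounded, let $p\ge2$, and let $0\le h\le T$. Put $D=\sup_{t\le u\le t+h}|X_u-X_t|$, and stop the process so that $D$ is bounded. Taking $y=X_t$ in \eqref{eq:radial} and using the Burkholder-Davis-Gundy inequality, we get $\E D^p\le Ch^{p/4}\E D^{p/2}+Ch^{p/2}$. Hence
\begin{equation}\label{eq:moments}
\E\sup_{t\le u\le t+h}|X_u-X_t|^p\le Ch^{p/2},
\end{equation}
where $C$ depends only on $p$, $T$, the dimensions, $|I|$ and the bounds on the coefficients.

\begin{lemma}\label{lem:key}
If $(X,A)$ and $(X',A')$ both satisfy the second identity in \eqref{eq:relaxed}, then
\begin{equation}\label{eq:key}
\ip{X-X'}{n_i}\,(dA_i-dA_i')\le\Big(\sqrt{k_i(t,X)}-\sqrt{k_i(t,X')}\Big)^2dt .
\end{equation}
\end{lemma}

\begin{proof}
Drop the index $i$, and write $\ell,k$ and $\ell',k'$ for the values along $X$ and $X'$. The left-hand side equals $(k+k')\,dt-\ell'\,dA-\ell\,dA'$. Where $\ell\ell'>0$,
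\[
\ell'\,dA+\ell\,dA'=\Big(\frac{\ell'}{\ell}k+\frac{\ell}{\ell'}k'\Big)dt\ge2\sqrt{kk'}\,dt .
\]
Where $\ell\ell'=0$, we have $kk'=0$ for almost every $t$, so the same lower bound holds.
\end{proof}

\subsection{Compactness}
\begin{lemma}\label{lem:compact}
Let $(\sigma^m,b^m,k^m)$ be uniformly bounded continuous coefficients converging locally uniformly to $(\sigma,b,k)$, and let $\varepsilon_m\to0$. Suppose that $(X^m,A^m,B^m)$ starts from $(s_m,x_m)\to(s,x)$, satisfies the first equation in \eqref{eq:relaxed} with the $m$th coefficients, and satisfies
\begin{equation}\label{eq:approx}
0\le k_i^m(t,X^m)\,dt-\ell_i(X^m)\,dA_i^m\le\varepsilon_m\,dA_i^m .
\end{equation}
Then the sequence is tight for locally uniform convergence, and every limit point is a relaxed solution from $(s,x)$.
\end{lemma}

\begin{proof}
Extend $X^m$ and $A^m$ as constants before time $s_m$. Fix $y\in\C$, so that all $\ell_i(y)>0$. Then \eqref{eq:radial} and \eqref{eq:moments} give $\E|A_i^m(t+h)-A_i^m(t)|^4\le Ch^2$ on bounded time intervals, uniformly in $m$. Together with \eqref{eq:moments}, this gives tightness.

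Let $(X,A,B)$ be a limit point. The independence of the future increments of $B^m$ from the past passes to the limit, so $B$ is a Brownian motion in the filtration generated by $(X,A,B)$. The stochastic integrals converge, because by \eqref{eq:moments} and continuity they are approximated in probability by Riemann sums, uniformly in $m$. In a Skorokhod representation, $\ell_i(X^m)\to\ell_i(X)$ locally uniformly and $dA_i^m\to dA_i$ weakly on compact intervals. Thus \eqref{eq:approx} gives the second identity in \eqref{eq:relaxed}.
\end{proof}

\section{Construction of a solution}\label{sec:construction}

\subsection{Relaxed solutions}
\begin{proof}[Proof of Theorem~\ref{thm:ex}\textup{(i)}]
Assume first that the coefficients are bounded. Approximate them locally uniformly by uniformly bounded Lipschitz coefficients with $k_i^m\ge0$. By Tanaka's theorem \cite[Section~4]{T}, a stochastic equation with bounded Lipschitz coefficients and normal reflection in a convex polyhedron has a solution. Let $X^m$ be such a solution with diffusion matrix $\sigma^m$ and drift
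\[
b^m+\sum_i\frac{k_i^m}{\ell_i+1/m}\,n_i .
\]
The cone of inward normals at $x\in\partial\C$ is $\mathcal N_{S(x)}$. Representing each normal by its non-negative coefficients of least Euclidean norm, we write the reflection as $\sum_in_i\Lambda^m_i$, with $\Lambda_i^m$ increasing only on $\{\ell_i(X^m)=0\}$. Put $dA_i^m=k_i^m(\ell_i+1/m)^{-1}dt+d\Lambda_i^m$. Then \eqref{eq:approx} holds with $\varepsilon_m=1/m$, and Lemma~\ref{lem:compact} gives a relaxed solution.

In general, extend the coefficients evenly to $t<0$ and put $\chi=(1+\tr a+|b|+\sum_ik_i)^{-1}$. In the polyhedron $\R\times\Cc$ consider the system
\[
d\Theta=\chi\,du,\qquad dY=\sqrt\chi\,\sigma\,dW+\chi b\,du+\sum_in_i\,d\widetilde A_i,\qquad \ell_i(Y)\,d\widetilde A_i=\chi k_i\,du ,
\]
with all coefficients evaluated at $(\Theta,Y)$. They are bounded and continuous, so there is a global relaxed solution from $(s,x)$. Change time by the inverse of $\Theta$. This gives processes satisfying \eqref{eq:relaxed} on $[s,\Theta_\infty)$. The driving process is the time change of $\int\sqrt\chi\,dW$, continued after $\Theta_\infty$ by an independent Brownian motion. If $\Theta_\infty<\infty$, then $Y$ is unbounded, since otherwise $\chi(\Theta,Y)$ would be bounded below. Hence $\zeta=\Theta_\infty$.
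\end{proof}

\subsection{Elimination of the reflection terms}
\begin{lemma}\label{lem:face}
Let $x_0\in F_S$. Let $U$ be a bounded relatively open neighbourhood of $(t_0,x_0)$ on which \eqref{eq:H1} holds and $\ell_j\ge c$ for $j\notin S$. For a relaxed solution put $E=\{t:(t,X_t)\in U,\ X_t\in F_S\}$. Then almost surely $\one_E\,d\Lambda_i=\nu_i(t)\,dt$ for some $\nu_i\ge0$. For almost every $t\in E$, the point $(t,X_t)$ is totally degenerate and
\begin{equation}\label{eq:balance}
-P_S\beta_S(t,X_t)=\sum_{i\in S}\nu_i(t)\,n_i .
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=P_S(X-x_0)$ and $\rho=|Y|$. The process $\rho$ is a semimartingale, being a convex function of one. While $(t,X_t)\in U$,
\[
dY=P_S\sigma\,dB+P_S\beta_S\,dt+\sum_{i\in S}n_i\,dA_i ,
\]
and $\ip{Y}{n_i}\,dA_i=k_i\,dt$ for $i\in S$. If also $\rho>0$, then with $e=Y/\rho$,
\[
d\rho=\ip{e}{\sigma\,dB}+\ip{e}{\beta_S}\,dt+\frac1\rho\Big(\sum_{i\in S}k_i+\frac12\big(\tr(P_Sa)-\ip{ae}{e}\big)\Big)dt .
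\]
Let $[t_1,t_2]$ be an interval during which $(t,X_t)\in U$. The drift of $\rho$ has finite variation and $\beta_S$ is bounded. Hence the last term, which is non-negative, is integrable over $[t_1,t_2]\cap\{\rho>0\}$. Since $\ip{ae}{e}\le\lambda_S$, inequality \eqref{eq:H1} yields
\[
\int_0^\infty\frac{\kappa(r)}r\big(L^r_{t_2}(\rho)-L^r_{t_1}(\rho)\big)\,dr
=\int_{t_1}^{t_2}\one_{\{\rho>0\}}\frac{\kappa(\rho)}{\rho}\ip{ae}{e}\,dt<\infty .
\]
Right-continuity in $r$ forces $L^0_{t_2}(\rho)=L^0_{t_1}(\rho)$. Countably many such intervals cover $E$, so $\one_E\,d\rho=0$ by \eqref{eq:tanaka}.

For a unit vector $v$, the semimartingales $\rho\pm\ip vY$ are non-negative and vanish on $E$. By \eqref{eq:tanaka}, both $\one_E\,d(\rho\pm\ip vY)$ are non-negative measures. Their sum is zero, so both vanish. Thus $\one_E\,dY=0$.

The martingale part of this identity gives $P_S\sigma=0$ almost everywhere on $E$. Also $k_i=0$ almost everywhere on $E$ for $i\in S$, by \eqref{eq:relaxed}. The finite-variation part gives
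\[
\one_E\Big(P_S\beta_S\,dt+\sum_{i\in S}n_i\,d\Lambda_i\Big)=0 .
\]
Take the inner product with $y-x_0$, where $y\in\C$. Since $\ip{y-x_0}{n_i}=\ell_i(y)>0$ for $i\in S$, each $\one_E\,d\Lambda_i$ with $i\in S$ is absolutely continuous, and \eqref{eq:balance} follows. For $j\notin S$, the measure $d\Lambda_j$ does not charge $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}\textup{(ii)}]
Cover each $[0,\infty)\times F_S$ by countably many sets $U$ as in Lemma~\ref{lem:face}. Under (H2), equation \eqref{eq:balance} forces $\sum_{i\in S}\nu_in_i=0$. Pairing again with $y-x_0$ gives $\nu_i=0$. Hence all $\Lambda_i$ vanish. Under (H3), equation \eqref{eq:balance} cannot hold at a totally degenerate point, so each $E$ is Lebesgue-null.
\end{proof}

\begin{corollary}\label{cor:elliptic}
Let $a$ be positive definite. For every relaxed solution, $d\Lambda_i$ is carried by $\{t:(t,X_t)\in Z_i\}$. Moreover, $A$ is a measurable functional of $X$ that does not depend on the choice of solution.
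\end{corollary}

\begin{proof}
There are no totally degenerate points. Inequality \eqref{eq:H1} holds near every point of a face with $|S|\ge2$, and near every point of a facet $F_{\{i\}}$ at which $k_i>0$. So the first claim follows from Lemma~\ref{lem:face}.

By the occupation formula, $X$ spends zero time on $\partial\C$. Hence \eqref{eq:tanaka} gives $d\Lambda_i=\frac12\one_{F_{\{i\}}}(X)\,dL^0(\ell_i(X))$. Finally, $L^0(\ell_i(X))$ is the limit of $\varepsilon^{-1}\int\one_{\{\ell_i(X)<\varepsilon\}}\ip{an_i}{n_i}\,dt$ as $\varepsilon\downarrow0$.
\end{proof}

\section{The exact criterion}\label{sec:iff}

\subsection{A single-layer potential}
Fix a facet $F_{\{i\}}$ and choose coordinates in which $\ell_i(x)=x_1$. Let $U$ be a bounded relatively open neighbourhood of a point of $[0,\infty)\times F_{\{i\}}$ whose closure meets no other wall, and put $\Sigma=U\cap\{x_1=0\}$. While $\widehat X_t:=(t,X_t)\in U$, we have
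\[
dX=\sigma\,dB+\beta\,dt+e_1\,dA ,
\]
where $A=A_i$ and $\beta=\beta_{\{i\}}$ is bounded.

For $z=(t,x)$ and $w=(s,y)$ write $\|z-w\|=|t-s|^{1/2}+|x-y|$ and $z^\delta=(t,x+\delta e_1)$. Choose $\theta\in(0,1)$ such that $|a(z)-a(w)|\le C\|z-w\|^\theta$ on $U$. In part (ii) we require the same of $k_i$. The measure on the wall is denoted by $dw$ or $|\cdot|$. A parabolic ball of radius $r$ in the wall has measure $cr^{N+1}$.

For a positive definite matrix $Q$, let $g_Q(t,\cdot)$ be the centred Gaussian density with covariance $tQ$. For $t>0$ and $x_1>0$ set
\[
H_Q(t,x)=\frac{x_1}{t}\,g_Q(t,x),\qquad G_Q(t,x)=\int_0^\infty H_Q(t,x+re_1)\,dr ,
\]
and let both vanish for $t\le0$. Since $H_Q=-(Q\nabla g_Q)_1$, both kernels are smooth solutions of $\partial_tu=\frac12\tr(Q\nabla^2u)$ on $\R\times\{x_1>0\}$. Also $\partial_1G_Q=-H_Q$. Uniformly for $Q\in a(\overline U)$, the Gaussian bounds give
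\begin{equation}\label{eq:upper}
0\le H_Q(z)\le Cx_1\|z\|^{-N-2},\qquad|\nabla^jG_Q(z)|\le C\|z\|^{-N-j}\quad(j=0,1,2),
\end{equation}
\begin{equation}\label{eq:lower}
H_Q(t,x)\ge cx_1r^{-N-2},\qquad G_Q(t,x)\ge cr^{-N}\qquad\text{if }r^2/2\le t\le r^2,\ |x|\le2r .
\end{equation}

For a Borel set $E\subset\Sigma$ and $x_1>0$ define
\[
\psi_E(z)=\int_EG_{a(w)}(s-t,x-y)\,dw,\qquad h_E=-\partial_1\psi_E,\qquad J_E(z)=\int_E\|z-w\|^{\theta-N-2}dw .
\]
Integrating \eqref{eq:upper}, we obtain
\begin{equation}\label{eq:potbounds}
0\le\psi_E\le C|E|^{1/(N+1)},\qquad0\le h_E\le C,\qquad J_E(z)\le Cx_1^{\theta-1}.
\end{equation}
The integrand of $\psi_E$ is annihilated by $\partial_t+\frac12\tr(a(w)\nabla^2)$. Moreover, $\|z^\delta-w\|\ge\|z-w\|$ and $U$ is bounded. Hence, for $z\in U$ and $\delta>0$,
\[
\Big|\Big(\partial_t+\tfrac12\tr\big(a(z)\nabla^2\big)+\ip{\beta(z)}{\nabla}\Big)\psi_E(z^\delta)\Big|\le CJ_E(z).
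\]

Fix a time $t_0$ and work on the event $\{t_0<\zeta,\ \widehat X_{t_0}\in U\}$. Let $\tau$ be the first exit time of $\widehat X$ from $U$ after $t_0$, and let $\tau'\in[t_0,\tau]$ be a stopping time. It\^o's formula gives
\begin{equation}\label{eq:layer}
\bigg|\E\Big[\psi_E(\widehat X^\delta_{t_0})-\psi_E(\widehat X^\delta_{\tau'})\Big]-\E\int_{t_0}^{\tau'}h_E(\widehat X_t^\delta)\,dA\bigg|\le C\,\E\int_{t_0}^{\tau'}J_E(\widehat X_t)\,dt .
\end{equation}
Next apply It\^o's formula to $(X_1+\delta)^{1+\theta}$. Discard the non-negative $dA$ term, use $a_{11}\ge c$, and let $\delta\downarrow0$. This gives
\begin{equation}\label{eq:occ}
\E\int_{t_0}^{\tau'}X_1^{\theta-1}\,dt\le C\,\E X_1(\tau')^{1+\theta}+C\,\E\int_{t_0}^{\tau'}X_1^\theta\,dt<\infty .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:iff}}
(i) Let $E\subset\Sigma$ be compact with $|E|=0$, and let $E_m\downarrow E$ be relatively open in $\Sigma$. For $z\in E$ and small $\delta$, the set
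\[
\{w:\ y_1=0,\ \delta^2/2\le s-t\le\delta^2,\ |y-x|\le\delta\}
\]
lies in $E_m$. By \eqref{eq:lower}, $\liminf_{\delta\downarrow0}h_{E_m}(z^\delta)\ge c$, with $c$ independent of $m$. Fatou's lemma, \eqref{eq:potbounds} and \eqref{eq:layer} give
\[
c\,\E\int_{t_0}^\tau\one_E(\widehat X_t)\,dA\le C|E_m|^{1/(N+1)}+C\,\E\int_{t_0}^\tau J_{E_m}(\widehat X_t)\,dt .
\]
We have $J_{E_m}\to0$ pointwise on $\{x_1>0\}$. By \eqref{eq:potbounds} and \eqref{eq:occ}, dominated convergence applies, so the right-hand side tends to zero.

The set $Z_i\cap\Sigma$ is a countable union of compact null sets. Using countably many $U$ and rational $t_0$, we conclude that $dA_i$ does not charge $\{t:\widehat X_t\in Z_i\}$. Corollary~\ref{cor:elliptic} now gives $\Lambda_i=0$.

\medskip
(ii) By the Lebesgue differentiation theorem for parabolic balls, almost every $z_0=(t_0,x_0)\in Z_i$ is a point of density of $Z_i$. Suppose that a solution starts from such a point, and choose $U$ around $z_0$. For small $r$ put
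\[
E=Z_i\cap\{w:\ r^2/2\le s-t_0\le r^2,\ |y-x_0|\le r\},\qquad\tau'=\tau\wedge(t_0+r^2).
\]
Then $cr^{N+1}\le|E|\le Cr^{N+1}$. By \eqref{eq:lower}, $\psi_E(z_0^\delta)\ge cr$ for $\delta\le r$. The function $\psi_E$ is at most $Cr$ and vanishes at time $t_0+r^2$. Therefore, uniformly in $\delta$,
\[
\E\,\psi_E(\widehat X^\delta_{\tau'})\le Cr\,\PP(\tau<t_0+r^2)=o(r).
\]

Since $\Lambda_i=0$, the measure $dA=k_i\,dt/X_1$ is carried by $\{X_1>0\}$. The equation for $X_1$ shows that $\E A(\tau')<\infty$. Thus we may let $\delta\downarrow0$ in the $dA$ integral in \eqref{eq:layer}. For $w\in E$ we have $k_i(w)=0$, and so $k_i(z)\le C\|z-w\|^\theta$. By \eqref{eq:upper},
\[
h_E(z)\,\frac{k_i(z)}{x_1}\le CJ_E(z).
\]
Combining these estimates with \eqref{eq:occ} and \eqref{eq:moments}, we get
\[
cr-o(r)\le C\,\E\int_{t_0}^{\tau'}X_1^{\theta-1}\,dt\le Cr^{1+\theta}.
\]
This is false for small $r$. The last assertion of the theorem follows from (i), (ii) and Theorem~\ref{thm:ex}(i). \qed

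\section{Uniqueness}\label{sec:uniq}

\subsection{Pathwise uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $X,X'$ be relaxed solutions with the same starting point and the same Brownian motion. Put $D=X-X'$, and stop when $(t,X,X')$ leaves a compact set.

(i) If $k_i$ is locally Lipschitz and positive on its wall, replace $(k_i,dA_i,b)$ by $(k_i+\ell_i,\ dA_i+dt,\ b-n_i)$. This preserves \eqref{eq:relaxed}, and $\sqrt{k_i+\ell_i}$ is locally Lipschitz because $k_i+\ell_i>0$ on $\Cc$. So we may assume that all $\sqrt{k_i}$ are locally Lipschitz. By Lemma~\ref{lem:key}, $d|D|^2\le C|D|^2dt+dM$ with a martingale $M$. Gronwall's lemma gives $D=0$.

(ii) By Theorem~\ref{thm:ex}, both processes are non-sticky solutions. Positivity of $k_i$ on its wall gives $\int dt/\ell_i(X)<\infty$ on compact intervals. As in \cite{M}, the modulus condition makes the local times of each $D_j$ at zero vanish. Also $\ip{\varsigma}{n_i}\ip{D}{n_i}\ge0$ for $\varsigma=(\operatorname{sgn}D_j)_j$, by monotonicity of the sign function. Writing primes for values along $X'$, we have
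\[
\ip{\varsigma}{n_i}\Big(\frac{k_i}{\ell_i}-\frac{k_i'}{\ell_i'}\Big)
=\ip{\varsigma}{n_i}\frac{k_i-k_i'}{\ell_i}-k_i'\,\frac{\ip{\varsigma}{n_i}\ip{D}{n_i}}{\ell_i\ell_i'}\le\frac{C|D|}{\ell_i}.
\]
Put $V=C\int\big(1+\sum_i1/\ell_i(X)\big)dt$ with $C$ large. By Tanaka's formula, $e^{-V}\sum_j|D_j|$ is a non-negative local supermartingale starting from zero. Hence $D=0$.

Strong existence follows from Theorem~\ref{thm:ex} and the Yamada-Watanabe theorem.
\end{proof}

\subsection{Localization}
In the rest of this section $a$ is positive definite, and ``solution'' means relaxed solution.

The law of $(X,A)$ is described by a martingale problem with a path constraint. Namely, $X-\sum_in_iA_i-\int b\,dt$ is a continuous local martingale with covariation $\int a\,dt$, and the second identity in \eqref{eq:relaxed} holds. In particular only $a$ matters, and not $\sigma$. By Corollary~\ref{cor:elliptic}, the law of $X$ determines that of $(X,A)$.

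The constraint is preserved by shifting and concatenating paths. For bounded coefficients, Lemma~\ref{lem:compact} shows that the sets of solution laws are compact and depend upper semicontinuously on the starting point. Hence there is a Borel selection \cite[Section~12.1]{SV}. The usual operations on martingale problems \cite[Chapter~6]{SV} therefore give the following facts.

\begin{itemize}
\item[(L1)] Given the past at a bounded stopping time $\tau<\zeta$, the future of a solution is almost surely a solution from $(\tau,X_\tau)$. Consequently, uniqueness of the one-dimensional distributions for all starting points implies uniqueness in law.
\item[(L2)] Suppose that two problems coincide near a point and that the second has bounded coefficients. A solution of the first, stopped on leaving a small neighbourhood of the point, can be continued as a solution of the second. So uniqueness for the second problem gives \emph{local uniqueness} for the first: for all starting points in that neighbourhood, the stopped law is unique.
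\item[(L3)] If local uniqueness holds at every point of a relatively open set, then the law is unique until $(t,X_t)$ leaves that set or explodes.
\end{itemize}
For (L3), cover a compact subset by finitely many neighbourhoods of uniqueness. Apply (L1) at the successive exit times from balls whose radius is less than a Lebesgue number of the cover. Then exhaust the open set by compact subsets.

It is thus enough to prove local uniqueness at each point $(t_0,x_0)$. Put $S=S(x_0)$ and $P=P_S$. We argue by induction on $q=\operatorname{rank}P$, simultaneously for all polyhedra and all coefficients. The case $q=0$ follows from the Stroock-Varadhan theorem \cite[Theorem~7.2.1]{SV}: the martingale problem in $\R^N$ is well posed for bounded continuous coefficients with positive definite $a$.

Let $q\ge1$, and translate so that $x_0=0$. We define a \emph{model} in the cone $K=\{\ell_i\ge0,\ i\in S\}$. Its coefficients are $a$, $\beta_S$ and $k_i$, $i\in S$, composed with the nearest-point projection onto a small compact convex neighbourhood of $(t_0,0)$ in $[0,\infty)\times K$. They are bounded and uniformly continuous. By (L2), it suffices to prove uniqueness for the model up to time $t_0+1$. Girsanov's theorem removes the bounded drift, with a density that is a functional of $(X,A)$. So we assume $b=0$.

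Let $a^0,k_i^0$ be the values at $(t_0,0)$, and fix $\mu>0$ with $a^0-2\mu^2\,\mathrm{Id}$ positive definite. We may take $\sigma=(\mu\,\mathrm{Id},\bar\sigma)$, where $\bar\sigma=(a-\mu^2\,\mathrm{Id})^{1/2}$. Shrinking the neighbourhood, we arrange that everywhere
\begin{equation}\label{eq:small}
\|\bar\sigma-\bar\sigma(t_0,0)\|_{HS}\le\eta,\qquad\Big|\sqrt{k_i}-\sqrt{k_i^0}\Big|\le\eta\quad(i\in S).
\end{equation}
Here $\eta>0$ is a small number, depending only on the data at $(t_0,0)$, that will be chosen below.

\subsection{Excursions from the minimal face}
Let $F=\{x:Px=0\}$. Let $X$ solve the model from $(s,x)$, and put $\rho=|PX|$. By \eqref{eq:relaxed},
\begin{equation}\label{eq:rho2}
d\rho^2=2\ip{PX}{\sigma\,dB}+\Delta\,dt,\qquad\Delta:=\tr(Pa)+2\sum_{i\in S}k_i\ge c>0 .
\end{equation}
Fix $T>s$ and $\delta\in(0,1)$. Put $\tau_0=s$ and, for $j\ge1$,
\[
\xi_j=T\wedge\inf\{t\ge\tau_{j-1}:\rho_t=0\},\qquad\tau_j=T\wedge\inf\{t\ge\xi_j:\rho_t=\delta\}.
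\]
By continuity, only finitely many of these times are less than $T$. Optional stopping in \eqref{eq:rho2} gives $\E[\tau_j-\xi_j\mid\mathcal F_{\xi_j}]\le C\delta^2$. Using also \eqref{eq:radial} with $y=X_{\xi_j}$ and $b=0$, we obtain
\begin{equation}\label{eq:exc}
\E\big[(\tau_j-\xi_j)+|X_{\tau_j}-X_{\xi_j}|^2\ \big|\ \mathcal F_{\xi_j}\big]\le C\delta^2\,\one_{\{\xi_j<T\}} .
\end{equation}

\begin{lemma}\label{lem:remove}
Suppose that $\Delta\ge(1+\varepsilon)\lambda_S$ everywhere, for some $\varepsilon\in[0,1)$. Let $Y$ be a bounded continuous adapted process on $[s,T]$, and let $\gamma>1-\varepsilon$. Assume that, for all $\delta$ and $j$,
\begin{equation}\label{eq:hyp}
\E\big[Y_{\xi_j}-Y_{\tau_{j-1}}\big]=0,\qquad\big|\E\big[Y_{\tau_j}-Y_{\xi_j}\big]\big|\le C\delta^\gamma\,\PP(\xi_j<T).
\end{equation}
Then $\E Y_T=\E Y_s$.
\end{lemma}

\begin{proof}
Let $p=(1-\varepsilon)/2$ and $h>0$. By \eqref{eq:rho2}, the drift of $(\rho^2+h)^p$ is at least
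\[
p(\rho^2+h)^{p-1}\big(\Delta-(1+\varepsilon)\lambda_S\big)\ge0 .
\]
Letting $h\downarrow0$, we see that $\rho^{1-\varepsilon}$ is a submartingale. Doob's upcrossing inequality gives
\[
\sum_j\PP(\xi_j<T)\le1+\delta^{\varepsilon-1}\,\E\rho_T^{1-\varepsilon}.
\]
Summing \eqref{eq:hyp} over $j$, we get $|\E Y_T-\E Y_s|\le C\delta^{\gamma+\varepsilon-1}$. Now let $\delta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}}
It remains to prove uniqueness for the model. We distinguish two cases.

\medskip\noindent
\emph{Case 1: $q\ge2$, or $k_i^0>0$ for some $i\in S$.}
Then $\Delta>\lambda_S$ at $(t_0,0)$. Hence there is $\varepsilon\in(0,1)$ such that $\Delta\ge(1+\varepsilon)\lambda_S$ everywhere, for all small $\eta$. Fix $\gamma\in(1-\varepsilon,1)$, and require also that
\begin{equation}\label{eq:eta}
(1+2|S|)\,\eta^2\le(1-\gamma)\mu^2 .
\end{equation}

\emph{Step 1: approximation.}
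By mollification, choose Lipschitz functions $\bar\sigma^m$ and $\sqrt{k_i^m}$ that converge uniformly to $\bar\sigma$ and $\sqrt{k_i}$. They stay within $\eta$ of the constants in \eqref{eq:small}. By Theorems~\ref{thm:ex}(i) and~\ref{thm:path}(i), the $m$th model has a unique strong solution.

Fix $T$ and a bounded Lipschitz function $f$. Let $u_m(t,x)$ be the expectation of $f(X_T)$ in the $m$th model started from $(t,x)$. By (L1), $u_m(t,X_t)$ is a martingale for every solution of that model. By \eqref{eq:key} and Gronwall's lemma, $u_m$ is Lipschitz in $x$, with a constant $C_m$.

\emph{Step 2: a uniform H\"older estimate.}
Let $x\ne x'$ and $0<h<|x-x'|$. Choose a continuous function $\varphi:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[h,\infty)$. Write $r=|X-X'|$ and $e=(X-X')/r$. Theorem~\ref{thm:ex}(i), applied in $K\times K$, gives a solution from $(t,x,x')$ of
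\begin{align*}
dX&=\mu\,dW+\bar\sigma^m(\cdot,X)\,dB+\textstyle\sum_in_i\,dA_i,\\
dX'&=\mu\varphi(r)(\mathrm{Id}-2ee^\top)\,dW+\mu\sqrt{1-\varphi(r)^2}\,dW'+\bar\sigma^m(\cdot,X')\,dB+\textstyle\sum_in_i\,dA_i',
\end{align*}
with $\ell_i(X)\,dA_i=k_i^m(\cdot,X)\,dt$, and likewise for $X'$. Here $W,W',B$ are independent Brownian motions. Both $X$ and $X'$ solve the $m$th model.

Let $\tau$ be the first time at which $r=h$, capped at $T$. Before $\tau$, the martingale part of $X-X'$ is
\[
2\mu e\ip{e}{dW}+\big(\bar\sigma^m(\cdot,X)-\bar\sigma^m(\cdot,X')\big)dB .
\]
By \eqref{eq:key} and \eqref{eq:small}, the drift of $r^2$ is at most $(4\mu^2+4\eta^2+8|S|\eta^2)\,dt$. Also $d\langle r^2\rangle\ge16\mu^2r^2\,dt$. Therefore the drift of $r^\gamma$ is at most
\[
\frac\gamma2\,r^{\gamma-2}\big(-4(1-\gamma)\mu^2+4\eta^2+8|S|\eta^2\big)\,dt ,
\]
which is non-positive by \eqref{eq:eta}. Thus $\E r_\tau^\gamma\le|x-x'|^\gamma$. Since $u_m(T,\cdot)=f$ is $\gamma$-H\"older,
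\[
|u_m(t,x)-u_m(t,x')|\le\E|u_m(\tau,X_\tau)-u_m(\tau,X'_\tau)|\le C_mh+C_f|x-x'|^\gamma .
\]
Let $h\downarrow0$. Using the martingale property and \eqref{eq:moments} for the time variable, we conclude that
\begin{equation}\label{eq:holder}
|u_m(t,x)-u_m(t',x')|\le C\big(|t-t'|^{1/2}+|x-x'|\big)^\gamma ,
\end{equation}
with $C$ independent of $m$.

\emph{Step 3: identification of the law.}
A subsequence of $(u_m)$ converges locally uniformly to a bounded function $u$. It satisfies \eqref{eq:holder} and $u(T,\cdot)=f$. By Lemma~\ref{lem:compact}, from each starting point $(t,x)$ the solutions of the approximating models converge in law, along a further subsequence, to a solution of the model. For this limit, $u(\cdot,X)$ is a martingale in the filtration of $X$. Hence
\begin{equation}\label{eq:mean}
u(t,x)=\E\,u(\xi,X_\xi),
\end{equation}
where $\xi$ is the hitting time of $F$, capped at $T$.

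At every point $y\in K\setminus F$, the projection $P_{S(y)}$ has rank less than $q$. By the induction hypothesis and (L3), the law of $X$ stopped at $\xi$ is the same for all solutions. So \eqref{eq:mean} holds for \emph{every} solution of the model.

Now let $X$ be any solution from $(s,x)$, and put $Y_t=u(t,X_t)$. The first condition in \eqref{eq:hyp} follows from \eqref{eq:mean} and (L1). The second follows from \eqref{eq:holder}, \eqref{eq:exc} and Jensen's inequality. Lemma~\ref{lem:remove} gives $\E f(X_T)=u(s,x)$. Since $f$ and $T$ are arbitrary, (L1) gives uniqueness in law.

\medskip\noindent
\emph{Case 2: $q=1$ and $k^0=0$.}
We may assume that $K=\{x_1\ge0\}$. Then $F=\partial K$, and the only repulsion coefficient satisfies $0\le k\le\eta^2$. Fix $p>N+2$ and $T=t_0+1$, and put $\Omega=(0,T)\times\{x_1>0\}$. Let $\mathcal W$ be the space of $u\in W^{1,2}_p(\Omega)$ with $u(T,\cdot)=0$ and $\partial_1u=0$ on $\{x_1=0\}$.

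We use the $L^p$ theory of the oblique derivative problem, in the following constant-coefficient form: the operator $\partial_t+\frac12\tr(a^0\nabla^2)$ is an isomorphism from $\mathcal W$ onto $L^p(\Omega)$. See \cite[Section~2]{KK}. For $u\in\mathcal W$, Hardy's inequality gives
\[
\|\partial_1u/x_1\|_p\le\tfrac p{p-1}\|\partial_1^2u\|_p .
\]
Hence, for small $\eta$, the perturbed operator
\[
\mathcal L=\partial_t+\tfrac12\tr(a\nabla^2)+\frac{k}{x_1}\,\partial_1
\]
is an isomorphism as well.

Let $g$ be continuous with compact support, and let $u\in\mathcal W$ solve $\mathcal Lu=-g$. By the parabolic Sobolev embedding \cite[Lemma~II.3.3]{LSU}, $u$ and $\nabla u$ are bounded and continuous up to the boundary. Moreover, with $\gamma=2-(N+2)/p\in(1,2)$,
\begin{equation}\label{eq:taylor}
|u(t',x')-u(t,x)-\ip{\nabla u(t,x)}{x'-x}|\le C\big(|t-t'|^{1/2}+|x-x'|\big)^\gamma .
\end{equation}

Let $X$ be any solution from $(s,x)$, and put $Y_t=u(t,X_t)+\int_s^tg(v,X_v)\,dv$. On compact subsets of $\{x_1>0\}$, the process $X$ is a uniformly elliptic It\^o process with bounded drift. There It\^o's formula holds for $W^{1,2}_p$ functions \cite[Section~2.10]{K}. Since $Y$ is bounded and continuous, this gives the first condition in \eqref{eq:hyp}.

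On $\{\xi_j<T\}$ the vector $\nabla u(\xi_j,X_{\xi_j})$ is tangent to $F$. The tangential coordinates of $X$ are martingales, so the first-order term in \eqref{eq:taylor} has mean zero between $\xi_j$ and $\tau_j$. The second condition in \eqref{eq:hyp} now follows from \eqref{eq:exc}. Lemma~\ref{lem:remove} applies with $\varepsilon=0$, and gives
\[
\E\int_s^Tg(t,X_t)\,dt=u(s,x).
\]
By continuity of paths, this determines the one-dimensional distributions of $X$ up to time $T$. Uniqueness follows from (L1), and the induction is complete. \qed

\section{Examples}\label{sec:examples}

\subsection{Unequal variances and triple collisions}\label{sec:triple}
For constants $k,v>0$, consider the system
\[
dX_j=\sigma_j\,dB_j+k\sum_{l\ne j}\frac{dt}{X_j-X_l},\qquad X_1\ge X_2\ge X_3,\qquad(\sigma_1,\sigma_2,\sigma_3)=(1,v,1).
\]
Condition (C2) of \cite{M} fails for $v\ne1$. By Corollary~\ref{cor:pos} and Theorem~\ref{thm:path}, there is nevertheless a unique global strong solution. We claim that \emph{if $v^2+18k<1$, then all three particles collide in finite time almost surely}. The same phenomenon is known for rank-based Brownian particles \cite{IK}.

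Let $P$ be the projection onto $\{x_1+x_2+x_3=0\}$, and put $\rho=|PX|$. Then \eqref{eq:rho2} holds with $\Delta=(4+2v^2)/3+6k$. The unit vector $e=PX/\rho$ has ordered coordinates with sum zero, so its middle coordinate has square at most $1/6$. Hence $\ip{ae}{e}\ge(5+v^2)/6$.

Our assumption says that $\Delta<(5+v^2)/3$. So for small $p>0$ the drift of $\rho^{2p}$, which equals
\[
p\rho^{2p-2}\big(\Delta-2(1-p)\ip{ae}{e}\big),
\]
is negative. Thus $\rho^{2p}$, stopped at its first zero, is a non-negative supermartingale, and it is almost surely bounded. On the other hand, $\rho$ leaves every bounded interval in finite time, because $\Delta>0$. Therefore $\rho$ hits zero almost surely.

\subsection{Vanishing repulsion}\label{sec:oned}
Let $\Cc=[0,\infty)$, $\sigma=1$, $b=0$ and $k=k(x)$. If $\int_0^1k(r)\,dr/r=\infty$, then (H1) holds with $\kappa=k$, and solutions exist. Otherwise put
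\[
\phi(x)=\int_0^x\exp\Big(-2\int_0^y\frac{k(r)}r\,dr\Big)dy .
\]
For a solution starting from $0$, the It\^o-Tanaka formula would make $\phi(X)$ a non-negative local martingale starting from zero. This forces $X\equiv0$, which is impossible since $\langle X\rangle_t=t$. So here (H1) is necessary and sufficient. The choice $k(r)=1/\log(1/r)$ near $0$ shows that Theorem~\ref{thm:iff}(ii) fails for merely continuous $k$.

Finally, take the half-plane $\{x_1\ge0\}$ with $\sigma=\mathrm{Id}$, $b=0$ and $k(x)=\operatorname{dist}(x_2,E)$, where $E\subset\R$ is closed and non-empty. By Theorems~\ref{thm:iff} and~\ref{thm:law}, equation \eqref{eq:main} is well posed from every starting point if and only if $E$ has Lebesgue measure zero. Neither (A1) nor (D1) of \cite{M} holds for any such $E$.

\begin{thebibliography}{99}
\bibitem{AHM} S. Andraus, N. Hufnagel and J. Ma\l ecki, \emph{Collision types and times in interacting particle systems}, arXiv:2509.24790.
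\bibitem{ABBP} S. R. Athreya, M. T. Barlow, R. F. Bass and E. A. Perkins, \emph{Degenerate stochastic differential equations and super-Markov chains}, Probab. Theory Related Fields 123 (2002), 484--520.
\bibitem{CL} E. C\'epa and D. L\'epingle, \emph{Diffusing particles with electrostatic repulsion}, Probab. Theory Related Fields 107 (1997), 429--449.
\bibitem{D} N. Demni, \emph{Radial Dunkl processes: existence, uniqueness and hitting time}, C. R. Math. Acad. Sci. Paris 347 (2009), 1125--1128.
\bibitem{DNT} M.-T. Do, H.-L. Ngo and D. Taguchi, \emph{Strong solution and approximation of time-dependent radial Dunkl processes with multiplicative noise}, arXiv:2410.10457.
\bibitem{IK} T. Ichiba and I. Karatzas, \emph{On collisions of Brownian particles}, Ann. Appl. Probab. 20 (2010), 951--977.
\bibitem{KK} D. Kim and N. V. Krylov, \emph{Parabolic equations with measurable coefficients}, Potential Anal. 26 (2007), 345--361; arXiv:math/0604124.
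\bibitem{K} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LMS} J. Lenczewska, J. Ma\l ecki and S. So\l tysiak, \emph{Squared Bessel particle systems with weak repulsion}, arXiv:2611.18356.
\bibitem{L} D. L\'epingle, \emph{Boundary behavior of a constrained Brownian motion between reflecting-repellent walls}, arXiv:0910.1820.
\bibitem{LR} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.
\bibitem{M} J. Ma\l ecki, \emph{Generalized Bessel-Dunkl diffusions}, arXiv:2605.23529.
\bibitem{PW} E. Priola and F.-Y. Wang, \emph{Gradient estimates for diffusion semigroups with singular coefficients}, J. Funct. Anal. 236 (2006), 244--264.
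\bibitem{RW} M. I. Reiman and R. J. Williams, \emph{A boundary property of semimartingale reflecting Brownian motions}, Probab. Theory Related Fields 77 (1988), 87--97.
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\bibitem{SV71} D. W. Stroock and S. R. S. Varadhan, \emph{Diffusion processes with boundary conditions}, Comm. Pure Appl. Math. 24 (1971), 147--225.
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{T} H. Tanaka, \emph{Stochastic differential equations with reflecting boundary condition in convex regions}, Hiroshima Math. J. 9 (1979), 163--177.
\end{thebibliography}

\end{document}
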